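# Short proofs of the voting and matching theorems for quantile utilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragiannis, Frank and Roy study randomized social choice for agents who judge a lottery by one of its quantiles. They have a main theorem in each of two settings: voting over three alternatives, and one-sided matching. We give short, self-contained proofs of both at full strength. In voting, one argument proves both impossibility statements under a weaker hypothesis, without the Gibbard–Satterthwaite theorem, and majority rule among three agents replaces a four-case construction. In matching, one exchange inequality gives both envy-freeness and proportionality.

## 1. Model and theorems

Each agent $i\in N=\{1,\dots,n\}$ has a strict ranking $\succ_i$ of a finite set of options and a publicly known parameter $h_i\in[0,1)$. Her *representative* in a lottery $x$ is the option $o$ satisfying
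$$x(\{o':o\succ_i o'\})\le h_i<x(\{o':o\succeq_i o'\}).$$
We say that $x$ *gives* her $o$. She compares lotteries by their representatives.

A lottery is *efficient* if no other lottery helps some agent and hurts none. A rule maps profiles of rankings to lotteries. It is *efficient* if all its outputs are, and *strategyproof* if no agent can gain by misreporting her ranking.

Put $q_i=1-h_i$. The representative is the first option, going down the ranking, at which the cumulative probability reaches $q_i$. Thus, for every initial segment $T$ of $\succ_i$,
$$x\text{ gives } i \text{ an option in }T\iff x(T)\ge q_i. \tag{1}$$

### Voting

All agents face one lottery over $A=\{a,b,c\}$. We write $abc$ for the ranking $a\succ b\succ c$.

A rule is a *deterministic dictatorship* if there is an agent $d$ such that, at every profile, every agent's representative is $d$'s first choice. As in the proofs of [2], this identifies lotteries that have the same representatives. The identification is necessary: when all $h_i>0$, adding a little noise to a dictatorship changes no representative.

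**Theorem A** ([2, Theorem 9], with (a) strengthened).

- **(a)** Suppose $\sum_{i\in S}h_i<1$ for every set $S$ of at most three agents. Then every efficient and strategyproof rule is a deterministic dictatorship.
- **(b)** If $n\ge3$ and all $h_i\in[1/3,1/2)$, some efficient and strategyproof rule is not a deterministic dictatorship.
- **(c)** If all $h_i\in[1/2,2/3)$, the rule that puts probability $1/2$ on each of the two alternatives with the highest plurality scores is efficient and strategyproof. Ties are broken in a fixed order.
- **(d)** If all $h_i\in[2/3,1)$, the rule that always returns the uniform lottery is efficient and strategyproof.

In [2], the conclusion of (a) is stated for two cases: all $h_i<1/3$, and $n=2$ with $h_1=h_2\in[1/3,1/2)$. Both satisfy the hypothesis above.

### Matching

There are $n$ items. A lottery over perfect matchings is represented by a doubly stochastic matrix $x=(x_{ig})$, and agent $i$ evaluates her row $x_i$.

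The lottery is *proportional* if each agent $i$'s representative has rank at most $\lceil nq_i\rceil$ in her ranking. It is *envy-free* if no agent, using her own ranking and parameter, prefers another row to her own.

Number the agents, independently of their reports, so that $q_1\le\dots\le q_n$. The mechanism SDEF of [2] starts with all doubly stochastic matrices, makes two passes, and returns a survivor.

- **Forward pass.** For $i=1,\dots,n$, keep only those remaining matrices that give $i$ her best attainable representative $g_i$. By (1), this adds the constraint $x_i(T_i)\ge q_i$, where $T_i=\{g:g\succeq_i g_i\}$.
- **Backward pass.** For $i=n,\dots,1$, and for each item $g$ from $i$'s best to her worst, keep only those remaining matrices that maximize $x_{ig}$.

The survivors always form a nonempty polytope, so the maxima exist.

**Theorem B** ([2, Theorem 20]). SDEF is efficient, strategyproof and proportional. If the $h_i$ are distinct, it is also envy-free.

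## 2. Previous proofs and what is new

Quantile utilities go back to Manski [5]. Theorems A and B, apart from the strengthening of (a), are due to Caragiannis, Frank and Roy [2]. I know of no proofs other than theirs. The simplifications are as follows.

| Statement | Proof in [2] | Proof here |
|---|---|---|
| Dictatorship | Two separate arguments, each invoking Gibbard–Satterthwaite [3, 7]; the second also classifies efficient lotteries and analyses four profiles | One argument for both cases, invoking no outside theorem |
| A non-dictatorial rule | A four-case rule with a tie-breaking agent, checked case by case | Majority rule among three agents |
| Fairness of SDEF | An induction for proportionality; a row swap and two claims about partial allocations for envy-freeness | One inequality about the final matrix gives both |

The new dictatorship proof has two by-products. First, it covers more parameter vectors, including all two-agent vectors with $h_1+h_2<1$.

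Second, it avoids a step that [2] leaves unargued. For $h_i<1/3$, that proof replaces each efficient lottery by a sure alternative with the same representatives, then applies Gibbard–Satterthwaite. But the two lotteries need only be equivalent for the *reported* rankings. With $h=1/4$, the lottery $(1/4,1/2,1/4)$ on $(a,b,c)$ is efficient at the profile $(abc,cba)$ and gives both agents $b$. Yet it gives $a$ to an agent whose true ranking is $bac$. So it is not immediate that the replacement preserves strategyproofness. We need only a weaker property, which follows directly from (1).

**Credit.** That property (Step 2 below) is a form of the *bounded response* of Muto and Sato [6], who showed that bounded response and efficiency imply dictatorship. We prove the case we need directly. Moving a pair of alternatives to the top is Gibbard's device [3]. Step 4 is the classical expansion and contraction argument for Arrow's theorem [1, 8], written out in full.

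The rule in (b) is the Condorcet rule, applied to a committee. Lederer [4] studies that rule under expected utility. The easy arguments for (c) and (d), the serial dictatorship argument, and the row swap in Section 4 are essentially those of [2].

## 3. Proof of Theorem A

### Part (a)

Let $R$ be efficient and strategyproof.

**Step 1: at each profile $P$, all agents have the same representative.**

Let $L_i$ be the set of alternatives that $i$ ranks strictly below her representative. It has probability at most $h_i$ under $R(P)$. If the sets $L_i$ covered $A$, at most three of them would suffice, and $A$ would have probability less than $1$.

So some alternative $z$ lies in no $L_i$. Choosing $z$ for sure hurts nobody. By efficiency it helps nobody, so $z$ is everyone's representative.

Call $z$ the *winner* $f(P)$, and say that the other two alternatives *lose*. Efficiency also gives the *Pareto property*: $v$ loses if everyone prefers $u$ to $v$.

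**Step 2: when an agent swaps two adjacent alternatives, this does not affect whether the third wins.**

Suppose $i$ swaps $u$ and $v$, changing $P$ to $P'$. The third alternative $w$ is first in both of her rankings or last in both. Accordingly, $T=\{w\}$ or $T=\{u,v\}$ is an initial segment of both.

If $f(P')\in T$, then $R(P')(T)\ge q_i$ by (1). So at $P$ she could obtain a representative in $T$ by making the swap, and strategyproofness forces $f(P)\in T$. The converse holds by symmetry.

**Step 3: moving a loser to the bottom of every ranking preserves the winner.**

Say $a$ wins, and move $c$ down in three rounds of adjacent swaps:

1. Change every $cba$ to $bca$.
2. Change every $bca$ to $bac$, and every $cab$ to $acb$.
3. Change every $acb$ to $abc$.

Round 1 swaps only $b$ and $c$, so $a$ still wins. Round 2 swaps only $a$ and $c$, so $b$ still loses. Now everyone prefers $a$ to $c$, so $c$ also loses and $a$ wins. Round 3 swaps only $b$ and $c$, so $a$ still wins.

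**Step 4: there is a dictator.**

For $\{u,v,w\}=A$, let $W_{uv}$ be the family of sets $S\subseteq N$ such that $u$ wins when $S$ reports $uvw$ and the rest report $vuw$. The Pareto property and Step 3 give, respectively,
$$S\in W_{uv}\iff N\setminus S\notin W_{vu}, \tag{2}$$
$$f(P)=u\implies\{i:u\succ_i v\}\in W_{uv}. \tag{3}$$

Let $S\in W_{ab}$ and $S\subseteq S'\subseteq N$, and consider the profile
$$S:\ abc,\qquad S'\setminus S:\ bac,\qquad N\setminus S':\ bca.$$
Here $c$ loses by the Pareto property. Exactly $N\setminus S$ prefers $b$ to $a$, so $b$ loses by (2) and (3). Hence $a$ wins, and $S'\in W_{ac}$ by (3).

Taking $S'=S$ and permuting names gives $W_{uv}=W_{uw}$, and then (2) gives $W_{vu}=W_{wu}$. So all six families equal one family $W$, which we have just shown to be closed under supersets. By the Pareto property, $N\in W$ and $\varnothing\notin W$.

Take a minimal $S\in W$ and an agent $d\in S$, and consider
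$$d:\ abc,\qquad S\setminus\{d\}:\ bca,\qquad N\setminus S:\ cab.$$
Exactly $S\setminus\{d\}$ prefers $b$ to $a$, and exactly $N\setminus S$ prefers $c$ to $b$. Neither set is in $W$, so $a$ wins by (3). Only $d$ prefers $a$ to $c$, so $\{d\}\in W$.

Thus every set containing $d$ is in $W$, and by (2) no other set is. By (3), the winner is always $d$'s first choice. ∎

### Part (b)

Let agents $1,2,3$ form a committee. Say that $u$ *beats* $v$ if at least two members prefer $u$ to $v$. The rule is:

> If an alternative beats both others (a *Condorcet winner*), choose it for sure. Otherwise choose uniformly.

Since $1/2<q_i\le2/3$, the uniform lottery gives everyone her second choice. When the committee reports $abc,bca,cab$, nobody gets her first choice, so the rule is not a dictatorship. We also have:

$(*)$ If a lottery gives some agent her first choice $z$, then $z$ has probability above $1/2$, so no agent gets anything she prefers to $z$.

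*Efficiency.* A Condorcet winner $z$ is some member's first choice: either two members share a first choice, which must be $z$, or all three alternatives are first choices. By $(*)$, a lottery that does not hurt this member helps nobody.

If there is no Condorcet winner, a lottery that helps some agent must give her her first choice $z$. The majority relation is a cycle, in which $u$ beats $v$ and $v$ beats $z$, say. These two majorities share a member, whose ranking is $uvz$. By $(*)$, she is hurt.

*Strategyproofness.* Only members affect the outcome. Take one with ranking $abc$. If $a$ is the Condorcet winner, she cannot gain. If $c$ is, it wins on the other two members' votes, whatever she reports.

Otherwise she gets $b$, and some alternative beats $a$ on the other two members' votes. Whatever she reports, the outcome is then $b$, $c$ or the uniform lottery. None of these gives her $a$. ∎

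### Parts (c) and (d)

In (c) we have $1/3<q_i\le1/2$. Say the rule selects $a$ and $b$. Every agent gets whichever of the two she prefers, so only an agent who ranks $c$ first can be helped, and only by getting $c$.

Her misreports cannot raise the score of $c$ or lower another score, so they do not change the lottery. This proves strategyproofness.

If such an agent exists, all three plurality scores are positive. Helping her and hurting nobody would then require probability above $1/3$ on each alternative. This proves efficiency.

In (d) we have $q_i\le1/3$, so the uniform lottery gives everyone her first choice. ∎

## 4. Proof of Theorem B

Let $x$ be the output of SDEF.

*Efficiency and strategyproofness.* If some matrix helped an agent and hurt none, the first agent it helped could have attained a better representative in the forward pass. So $x$ is efficient.

The set of matrices remaining before $i$'s forward step does not depend on her report, and it always contains the output. Reporting truthfully gives her the best representative in that set. So SDEF is strategyproof.

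*Fairness.* Let $U_i=T_i\setminus\{g_i\}$ be the set of items that $i$ prefers to her representative. By (1), $i$ envies $j$ exactly when $x_j(U_i)\ge q_i$. Also $x_i(U_i)<q_i\le x_i(T_i)$, so $x_{ig_i}>0$. We claim that
$$x_j(U_i)<q_i\quad\text{for }j\ge i,\qquad\qquad x_j(U_i)\le q_j\quad\text{for }j<i. \tag{4}$$
The case $j=i$ was just noted.

Suppose $j>i$ and $x_j(U_i)\ge q_i$. Swapping rows $i$ and $j$ helps $i$ and leaves rows $1,\dots,i-1$ unchanged. This contradicts $i$'s forward step.

Suppose $j<i$ and $x_j(U_i)>q_j$. In row $j$, reserve exactly $q_j$ of the probability on $T_j$. Some item $g\in U_i$ then has unreserved probability in that row. Let $j$ give $i$ a small amount $\varepsilon>0$ of it, in exchange for $\varepsilon$ of $g_i$.

The new matrix is doubly stochastic. It satisfies every forward constraint, because $j$ keeps her reserve and $i$ trades within $T_i$. In the order of the backward pass, the first entry that changes is $x_{ig}$, since $i>j$ and $g\succ_i g_i$. That entry increases, contradicting its maximality. This proves (4).

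If the parameters are distinct, then $q_j<q_i$ for $j<i$, so (4) says that nobody envies anybody.

For any parameters, summing (4) over $j$ and using that each column sums to $1$ gives
$$|U_i|=\sum_{j}x_j(U_i)<nq_i.$$
Hence $g_i$ has rank $|U_i|+1\le\lceil nq_i\rceil$, which is proportionality. ∎

**Remark.** The appendix of [2] treats the backward pass as stopping for agent $i$ once probability $q_i$ has been assigned to her, with the matrix completed arbitrarily afterwards. The proof above covers this version too. It uses the maximality of $x_{ig}$ only for $g\in U_i$, and these items come before the stopping point because $x_i(U_i)<q_i$.
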